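\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{amsfonts,mathtools}

\newcommand{\setN}{\mathbb{N}}
\newcommand{\setZ}{\mathbb{Z}}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\Mats}{\mathcal{M}}
\newcommand{\Maps}{\mathcal{F}}
\newcommand{\Reach}[1]{\textsc{Reach}(#1)}
\newcommand{\hgt}[1]{\operatorname{ht}(#1)}
\newcommand{\Loop}[1]{\mathsf{loop}(#1)}
\newcommand{\ct}[1]{\mathtt{#1}}

\title{A Decidability Dichotomy for Reachability in Affine and Polynomial Extensions of VAS}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Affine and Polynomial VAS}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Concurrency}
\keywords{Vector addition systems, Petri nets, affine nets, doubling arcs, reachability}

\begin{document}
\maketitle

\begin{abstract}
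Vector addition systems (VAS) are often extended with operations that reset, transfer, copy or double the contents of counters. Reachability has been known since 1998 to be undecidable with two reset, two transfer or two doubling arcs, and it is decidable with one reset or one transfer arc. This leaves out the case of one doubling arc and, more generally, the question of which operations can be allowed on a fixed group of counters.

We answer this question for every finite set of polynomial maps with non-negative integer coefficients. Reachability is decidable exactly when the maps are affine, their matrices generate a finite monoid, and this monoid satisfies an entrywise inequality that can be checked effectively. It is then Ackermann-complete. In particular, a single doubling arc makes reachability undecidable, whereas two counters can be allowed to overwrite each other.
\end{abstract}

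\section{Introduction}\label{sec:introduction}
A vector addition system (VAS), or Petri net, operates on counters that range over the natural numbers, and each of its steps adds a constant vector to them. Whether one configuration can reach another was shown to be decidable by Mayr and Kosaraju~\cite{Mayr,Kosaraju}. The problem is now known to be Ackermann-complete~\cite{LS,Leroux,CO}.

Constant updates cannot express an operation on the whole contents of a counter, such as a broadcast or the flushing of a buffer. For this reason Petri nets have been equipped with reset arcs, transfer arcs, doubling arcs, and arcs weighted by the current marking~\cite{AK,Valk,DFS}. These operations are affine or polynomial maps with non-negative coefficients. Such maps are monotone, so coverability remains decidable~\cite{DFS,FMP}.

Reachability is more fragile. Araki and Kasami proved it undecidable with resets~\cite{AK}. Dufourd, Finkel and Schnoebelen then showed that two reset arcs, two transfer arcs or two doubling arcs are enough~\cite{DFS}. On the positive side, Reinhardt proved that reachability is decidable with nested zero tests~\cite{Reinhardt}, and this problem is Ackermann-complete as well~\cite{GCL}. His theorem covers a single reset or transfer arc. Akshay et al.\ examined the combinations of inhibitor, reset and transfer arcs that respect a hierarchy of places~\cite{Akshay}.

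\medskip

The closest general result is a dichotomy of Blondin and Raskin~\cite{BR}. They consider classes of integer matrices in which a matrix may be applied to \emph{any} tuple of counters, and prove that reachability is undecidable unless the class consists of permutation matrices. In that setting one reset is as powerful as two, so the decidable models above are not visible. For the same reason their theorem does not apply to a net with one doubling arc.

The finer question fixes the counters on which the operations act. Given a finite set $\Maps$ of maps on $k$ distinguished counters, is reachability decidable for systems that have these operations and any number of ordinary counters? To our knowledge this was open even when $k=1$ and $\Maps$ consists of the map $x\mapsto 2x$.

\medskip

\noindent\textbf{Our contributions}
\begin{itemize}
\item[(i)] We introduce \emph{tame} sets of matrices and show that tameness is decidable. We prove that reachability is decidable for a finite set $\Maps$ of polynomial maps with coefficients in $\setN$ if, and only if, the maps are affine and their matrices form a tame set (\cref{thm:main}).
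\item[(ii)] For tame sets, we give a reduction to nested zero tests. It covers operations that duplicate tokens, and it yields an Ackermann upper bound.
\item[(iii)] For all other sets, we construct a system that enforces an inequality $Z\geq BC$ between three counters. It follows that reachability is undecidable for Petri nets with a single doubling arc (\cref{cor:doubling}).
\end{itemize}

We borrow three techniques. Zero tests are simulated from a triple $(B,C,BC)$ as in the lower bounds for VAS~\cite{CLLLM,Lasota}. The product of the matrices still to be applied is guessed as in the work of Blondin, Haase, Mazowiecki and Raskin on integer counters~\cite{BHMR}. Our schedules are obtained from Simon's factorisation forests~\cite{Simon} and are modelled on Colcombet's splits~\cite{Colcombet}.

\section{Examples}\label{sec:example}
The following examples show the two sources of undecidability.

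\begin{example}\label{ex:doubling}
Put $C$ tokens in a counter and double it $n$ times. It then holds exactly $Z=2^nC$ tokens. Meanwhile, ordinary counters can compute some number $B\leq 2^n$, and the value $2^n$ is possible. So $Z\geq BC$ always holds, and equality can be achieved. Such a triple pays for the zero tests of a Minsky machine.
\end{example}

\begin{example}\label{ex:lambda}
For $\lambda\in\setN$, consider the linear map
\[
A_\lambda:(u,x,y)\mapsto(0,\;x+u,\;x+\lambda u).
\]
It satisfies $A_\lambda^3=A_\lambda^2=A_1$, so it generates a finite monoid. A token placed in $u$ contributes $\lambda$ tokens to $y$ after one application, and one token to $y$ after each later application.

If $\lambda\leq1$, a token loses nothing by getting older. A simulation can then afford to process tokens late, and reachability turns out to be decidable. If $\lambda\geq2$, a token has a short-lived surplus. The system can use this surplus to check that tokens are processed on time, and reachability is undecidable. The matrices of $A_1$ and $A_2$ have the same non-zero positions, so decidability depends on the weights of the arcs as well as on their layout.
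\end{example}

\section{Preliminaries}\label{sec:preliminaries}
Vectors are written in bold face, and $\vec e_i$ is the $i$th unit vector. Vectors and matrices are compared entrywise. Matrices act on column vectors, so $M(j,i)$ is the number of tokens that one token of counter $i$ sends to counter $j$.

\subsection{Monoids of Matrices}
Let $\Mats\subseteq\setN^{k\times k}$ be finite, and let $S$ be the monoid that it generates, with identity $I$. The \emph{product} of a word $M_1\ldots M_n$ over $\Mats$ is the matrix $M_n\cdots M_1$. If $S$ is finite, every $A\in S$ has a unique idempotent power, namely $A^\omega\coloneqq A^{|S|!}$. We use two classical results.

\begin{theorem}[\cite{MS,WS}]\label{thm:finite}
It is decidable whether $S$ is finite. If $S$ is infinite, then it contains a matrix $A$ such that $A(i,i)\geq2$ for some $i$, or such that $A(i,i),A(j,i),A(j,j)\geq1$ for some $i\neq j$.
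\end{theorem}

A \emph{factorisation tree} is a tree labelled by non-empty words over $\Mats$. Its leaves are letters, and each inner node is the concatenation of its children. An inner node either has two children, or has children that all have the same idempotent product.

\begin{theorem}[\cite{Simon}]\label{thm:simon}
If $S$ is finite, every non-empty word is the root of a factorisation tree of height at most $9|S|$.
\end{theorem}

We also need a standard fact about idempotent matrices.

\begin{lemma}\label{lem:idempotent}
Let $E\in\setN^{k\times k}$ satisfy $E^2=E$. If neither row $i$ nor column $i$ of $E$ is zero, then $E(i,i)\geq1$.
\end{lemma}
\begin{proof}
View $E$ as a multigraph with $E(q,p)$ edges from $p$ to $q$. As $E=E^k$, some path with $k$ edges ends in $i$. This path repeats a vertex $p$, so $E(p,p),E(i,p)\geq1$ by idempotence. Symmetrically, there is $q$ with $E(q,q),E(q,i)\geq1$. If $i\notin\{p,q\}$, the paths that loop on $p$, visit $i$ and then loop on $q$ give $E(q,p)=E^m(q,p)\geq m-1$ for every $m\geq2$. This is absurd, so $i\in\{p,q\}$.
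\end{proof}

\subsection{Extended Vector Addition Systems}
Let $\Maps$ be a finite set of maps $\setN^k\to\setN^k$ whose components are polynomials with coefficients in $\setN$. An \emph{$\Maps$-VASS} has finitely many states, $k$ \emph{special} counters, and some number $d$ of \emph{plain} counters. It has finitely many transitions $(p,\alpha,q)$, where $p$ and $q$ are states and $\alpha\in\setZ^{k+d}\cup\Maps$. A \emph{configuration} consists of a state and a vector $(\vec x,\vec c)\in\setN^k\times\setN^d$.

A transition labelled by a vector adds it to $(\vec x,\vec c)$, provided that the result is non-negative. A transition labelled by $f\in\Maps$ replaces $\vec x$ by $f(\vec x)$ and leaves $\vec c$ unchanged. The problem $\Reach\Maps$ asks, given an $\Maps$-VASS and two configurations, whether there is a run from the first to the second. The number $d$ is part of the input.

\begin{remark}\label{rem:linear}
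Suppose that every map of $\Maps$ is affine, of the form $f(\vec x)=M\vec x+\vec b$, and let $\Mats$ be the set of these matrices $M$. Applying $f$ amounts to applying $M$ and then adding $\vec b$. Applying $M$ amounts to applying $f$ and then subtracting $\vec b$. So $\Reach\Maps$ and $\Reach\Mats$ reduce to each other.
\end{remark}

A \emph{VASS} is a system that has vector transitions only. A VASS \emph{with nested zero tests} has, in addition, transitions that check for some $j$ that the first $j$ counters are all zero.

\begin{theorem}[\cite{Reinhardt,GCL}]\label{thm:nested}
Reachability for VASS with nested zero tests is decidable in Ackermannian time.
\end{theorem}

Finally, every polynomial $R\in\setN[X]$ is \emph{weakly computable}~\cite{Hack}. This means that some VASS, started with $n$ in its input counter and zero elsewhere, can reach its final state with $R(n)$ in its output counter, and never does so with a larger value.

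\section{Tame Sets of Matrices}\label{sec:tame}
We compare the immediate effect of a matrix with its effect on tokens that have first gone many times around a cycle of operations.

\begin{definition}\label{def:tame}
Assume that $S$ is finite. A position $t$ of a word $M_1\ldots M_n$ over $\Mats$ is \emph{dominated} if
\[
M_t\;\leq\;M_t\,(M_{t-1}\cdots M_1\,M_n\cdots M_t)^\omega .
\]
The set $\Mats$ is \emph{tame} if $S$ is finite and every non-empty word over $\Mats$ has a dominated position.
\end{definition}

\begin{example}
A single matrix $A$ forms a tame set if, and only if, it has finitely many powers and $A\leq AA^\omega$. For the matrix of \cref{ex:lambda}, this says that $\lambda\leq1$.
\end{example}

\begin{example}
Let $R_j$ reset the first $j$ counters. The set $\{R_1,\ldots,R_k\}$ is tame, because a letter of maximal index in a word is dominated. The two maps $(x,y)\mapsto(0,y)$ and $(x,y)\mapsto(x,0)$ do not form a tame set, because their product is zero.
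\end{example}

\begin{example}
The assignments $y\coloneqq x$ and $x\coloneqq y$ on two counters form a tame set. Indeed, the product of a word is its first letter, so every position is dominated.
\end{example}

The following lemma shows that the class of tame sets is recursive.

\begin{lemma}\label{lem:recursive}
It is decidable whether a finite set $\Mats\subseteq\setN^{k\times k}$ is tame.
\end{lemma}
\begin{proof}
We check by \cref{thm:finite} that $S$ is finite, and we compute it. A word has a dominated position exactly when it can be written $uMv$ in such a way that the products $U$ of $u$ and $V$ of $v$ satisfy $M\leq M(UVM)^\omega$. These words form an effectively regular language. We check that it contains every non-empty word.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\Maps$ be a finite set of polynomial maps $\setN^k\to\setN^k$ with coefficients in $\setN$.
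\begin{itemize}
\item If all maps of $\Maps$ are affine and their matrices form a tame set, then $\Reach\Maps$ is decidable and Ackermann-complete.
\item Otherwise $\Reach\Maps$ is undecidable, already for a number of plain counters that depends only on $\Maps$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:doubling}
Reachability is undecidable for Petri nets with a single doubling arc. It is also undecidable for Petri nets with a single arc that adds the contents of one place to another place without emptying the first.
\end{corollary}
\begin{proof}
Each of the maps $x\mapsto2x$ and $(x,y)\mapsto(x,x+y)$ generates an infinite monoid. To turn a system with one such map into a Petri net, represent the states by places. All uses of the map call one shared transition, and the return state is held in a place during the call.
\end{proof}

The first item of \cref{thm:main} is proved in \cref{sec:decidable} and the second in \cref{sec:undecidable}.

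\section{From Tame Sets to Nested Zero Tests}\label{sec:decidable}
Throughout this section $\Mats$ is tame. We simulate a matrix $M$ by moving all tokens to a buffer, and then exchanging each buffered token of counter $i$ for the vector $M\vec e_i$. The simulation cannot check that the buffer is empty after the exchange, so a token may stay there until the buffer is used again. Schedules assign buffers to steps so that this delay is harmless.

\subsection{Schedules}
A \emph{schedule of height $h$} for a word $w=M_1\ldots M_n$ is a map $\sigma:\{1,\ldots,n\}\to\{1,\ldots,h\}$ with the following property: if $s<t$, $\sigma(s)=\sigma(t)$, and $\sigma(r)\leq\sigma(t)$ for all $s<r<t$, then
\begin{equation}\label{eq:schedule}
M_t\leq M_tM_{t-1}\cdots M_s .
\end{equation}
We call $\sigma(t)$ the \emph{colour} of $t$. Every injective map is a schedule. We write $\hgt w$ for the least height of a schedule for $w$.

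\begin{lemma}\label{lem:height}
Every word over $\Mats$ has a schedule of height $2^{9|S|}(1+2|S|^3)$.
\end{lemma}
\begin{proof}
A schedule for a word restricts to a schedule for each of its factors. We also have $\hgt{uv}\leq\hgt u+\hgt v$, by using disjoint ranges of colours for $u$ and $v$.

Now let $w=w_1\ldots w_m$, where the words $w_j$ are non-empty, have the same idempotent product $E$, and satisfy $\hgt{w_j}\leq H$. Let us prove that $\hgt w\leq2H+2|S|^3$. Mark a dominated position in each $w_j$. Write accordingly $w_j=u_jM_jv_j$, and let $U_j$ and $V_j$ be the products of $u_j$ and $v_j$. Since $V_jM_jU_j=E$, every power of $U_jV_jM_j$ with exponent at least $2$ equals $U_jEV_jM_j$. Domination therefore reads
\begin{equation}\label{eq:marked}
M_j\leq M_jU_jEV_jM_j .
\end{equation}
Give the marked position of $w_j$ a colour in $\{2H+1,\ldots,2H+2|S|^3\}$ that encodes the tuple $(U_j,M_j,V_j,j\bmod2)$. Suppose that the marked positions of $w_j$ and $w_{j'}$ have the same colour, with $j<j'$. Then $j'-j\geq2$. The factor that starts at the first of these positions and ends at the second has product
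\[
M_jU_jE^{j'-j-1}V_jM_j=M_jU_jEV_jM_j .
\]
So \eqref{eq:schedule} follows from \eqref{eq:marked}.

The unmarked positions form the factors $u_1,\ v_1u_2,\ \ldots,\ v_{m-1}u_m,\ v_m$. We schedule each of them with the colours $1,\ldots,2H$. Positions in two different factors are separated by a larger colour, so they impose no constraint. This proves the bound on $\hgt w$.

By induction, the root of a factorisation tree of height $\ell$ has a schedule of height $H_\ell$, where $H_0=1$ and $H_{\ell+1}=2H_\ell+2|S|^3$. As $H_\ell\leq2^\ell(1+2|S|^3)$, the lemma follows from \cref{thm:simon}.
\end{proof}

\subsection{The Simulation}
Let $\mathcal V$ be an $\Mats$-VASS. By adding a first and a last transition, we may assume that all counters are zero in the source and in the target. Along any path of $\mathcal V$ from the source state, the transitions determine a value $\vec x\in\setZ^k$ of the special counters. A path to the target state is a run to the target if, and only if:
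\begin{itemize}
\item[(a)] the plain counters stay non-negative and end at zero;
\item[(b)] $\vec x$ ends at zero;
\item[(c)] $\vec x$ stays non-negative.
\end{itemize}
We build a VASS with nested zero tests $\mathcal V'$ that follows a path of $\mathcal V$ and checks these conditions separately. Its counters are all zero in its source and in its target. For (a), it keeps the plain counters of $\mathcal V$.

\medskip

For (b), the state of $\mathcal V'$ holds a matrix $Q\in S$. Its initial value is guessed and its final value must be $I$. A transition labelled by $M$ replaces $Q$ by some $Q'$ with $Q=Q'M$. So in an accepting run, $Q$ is always the product of the matrices that remain to be applied.

When $\mathcal V$ adds $\vec a$ to its special counters, $\mathcal V'$ adds the positive part of $Q\vec a$ to $k$ counters $\vec z^+$, and the negative part to $k$ counters $\vec z^-$. At the end of the path, $\vec z^+-\vec z^-$ is the final value of $\vec x$. Final loops decrement $\vec z^+(i)$ and $\vec z^-(i)$ together. They can empty these counters exactly when (b) holds.

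\medskip

For (c), let $h$ be the height given by \cref{lem:height}. The system $\mathcal V'$ has a block $\vec w$ of $k$ working counters, followed by \emph{buffers} $\vec y_1,\ldots,\vec y_h$ of $k$ counters each. These blocks come first in the order of the counters. The state holds sets $\Pi_1,\ldots,\Pi_h\subseteq S$, which are initially empty. Vectors that $\mathcal V$ adds to its special counters are added to $\vec w$. A transition labelled by $M$ is simulated as follows.
\begin{enumerate}
\item Choose $\beta\in\{1,\ldots,h\}$ such that $M\leq MP$ for every $P\in\Pi_\beta$.
\item Any number of times, choose $i$ and move a token from $\vec w(i)$ to $\vec y_\beta(i)$.
\item Test that $\vec w,\vec y_1,\ldots,\vec y_{\beta-1}$ are all zero.
\item Replace $\Pi_\gamma$ by $\emptyset$ for $\gamma<\beta$, by $M\Pi_\gamma\cup\{M\}$ for $\gamma=\beta$, and by $M\Pi_\gamma$ for $\gamma>\beta$.
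\item Any number of times, choose $i$, remove a token from $\vec y_\beta(i)$ and add $M\vec e_i$ to $\vec w$.
\end{enumerate}
The zero tests are nested. Correctness comes from the next two claims.

\begin{claim}[Soundness]\label{cl:sound}
Every path of $\mathcal V$ followed by $\mathcal V'$ satisfies (c).
\end{claim}
\begin{proof}
We attach to each buffered token $\tau$ a matrix $P_\tau$, which belongs to $\Pi_\gamma$ when $\tau$ lies in $\vec y_\gamma$. Let $i_\tau$ be the index of the counter that holds $\tau$ within its buffer. We show that between two simulated transitions,
\begin{equation}\label{eq:invariant}
\vec x\;\geq\;\vec w+\sum_\tau P_\tau\vec e_{i_\tau}.
\end{equation}
The right-hand side is non-negative, so this implies the claim.

The inequality holds initially, and vector transitions preserve it. Consider a transition labelled by $M$. Since $M\geq0$, we get $M\vec x\geq M\vec w+\sum_\tau MP_\tau\vec e_{i_\tau}$. By the test of step~3, all tokens of $\vec w$ have moved to $\vec y_\beta$, and the lower buffers are empty. Label the moved tokens by $M$, and change each older label $P$ into $MP$. Then \eqref{eq:invariant} holds after step~4 for the new value $M\vec x$. By step~1, every token of $\vec y_\beta$ now has a label that is at least $M$. So step~5 does not increase the right-hand side.
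\end{proof}

\begin{claim}[Completeness]\label{cl:complete}
If $\mathcal V$ reaches its target, then so does $\mathcal V'$.
\end{claim}
\begin{proof}
Let $M_1\ldots M_n$ be the word of matrices along a run of $\mathcal V$, and let $\sigma$ be a schedule of height $h$ for it. To simulate $M_t$, choose $\beta=\sigma(t)$ and iterate steps~2 and~5 as long as possible. Between simulated transitions, the buffers are then empty and $\vec w=\vec x$. So all zero tests succeed. By induction on $t$, just before the simulation of $M_t$ we have
\[
\Pi_\gamma=\{M_{t-1}\cdots M_s\mid s<t,\ \sigma(s)=\gamma,\ \text{and }\sigma(r)\leq\gamma\text{ for all }s<r<t\}.
\]
Hence the condition of step~1 is exactly \eqref{eq:schedule}.
\end{proof}

So $\mathcal V$ reaches its target if, and only if, $\mathcal V'$ does. The construction is effective in $\Mats$, and it takes polynomial time when $\Mats$ is fixed. \Cref{rem:linear,thm:nested} now give the upper bound in the first item of \cref{thm:main}. The lower bound already holds for VASS~\cite{Leroux,CO}.

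\section{Multipliers}\label{sec:undecidable}
We describe systems as programs. An instruction such as $\Loop{-\ct u,+\ct v}$ stands for a fresh state with a self-loop that decrements $\ct u$ and increments $\ct v$. To \emph{discard} a counter $\ct u$ is to execute $\Loop{-\ct u}$.

Consider an $\Maps$-VASS with an initial state, a final state, and three distinguished plain counters $\ct b,\ct c,\ct z$. It \emph{outputs} $(B,C,Z)$ if, from the initial state with all counters zero, it can reach the final state with $(\ct b,\ct c,\ct z)=(B,C,Z)$ and all other counters zero. We call it a \emph{multiplier} if:
\begin{itemize}
\item every output satisfies $Z\geq BC$;
\item for every $n\in\setN$, some output satisfies $Z=BC$ and $B,C\geq n$.
\end{itemize}
The next lemma uses the simulation of zero tests from~\cite{CLLLM,Lasota}. We give the proof because our multipliers only guarantee an inequality.

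\begin{lemma}\label{lem:multiplier}
If some $\Maps$-VASS with $d$ plain counters is a multiplier, then $\Reach\Maps$ is undecidable for $d+3$ plain counters.
\end{lemma}
\begin{proof}
We reduce from the halting problem of a Minsky machine with two counters $\ct v_1,\ct v_2$ that are initially zero~\cite{Minsky}. Run the multiplier, and then a loop that removes one token from $\ct z$ and adds two tokens to a new counter $\ct z'$. From then on only $\ct v_1,\ct v_2,\ct b,\ct c,\ct z'$ are used, and the target has all counters zero. So a run to the target continues from $(\ct b,\ct c,\ct z')=(B,C,2Z)$ for some output $(B,C,Z)$.

Each increment or decrement of the machine is accompanied by the opposite change of $\ct b$, so that $\ct v_1+\ct v_2+\ct b=B$. A zero test of $\ct v_1$ decrements $\ct c$ and executes
\[
\Loop{-\ct v_2,+\ct v_1,-\ct z'};\ \
\Loop{-\ct b,+\ct v_2,-\ct z'};\ \
\Loop{-\ct v_2,+\ct b,-\ct z'};\ \
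\Loop{-\ct v_1,+\ct v_2,-\ct z'}.
\]
A zero test of $\ct v_2$ is symmetric. Let $v$ be the value of $\ct v_1$ before the test. The first two loops take at most $B-v$ iterations together, and the last two take at most $B$. So $\ct z'$ decreases by at most $2B$. It decreases by exactly $2B$ if, and only if, $v=0$ and each loop is iterated as long as possible. In that case $\ct v_1,\ct v_2,\ct b$ return to their previous values.

After the machine halts, the system moves tokens from $\ct v_1$ and $\ct v_2$ to $\ct b$, performs any number of further zero tests of $\ct v_1$, and discards $\ct b$.

A run to the target performs exactly $C$ tests, and they remove $2Z\geq2BC$ tokens from $\ct z'$. So each test removes $2B$ tokens and is correct, and the machine halts. Conversely, a halting computation can be simulated from any output with $Z=BC$ and $B,C$ large enough.
\end{proof}

It remains to construct a multiplier in each of the cases covered by the second item of \cref{thm:main}.

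\subsection{Non-Affine Maps and Infinite Monoids}
In these two cases the special counters compute a value exactly, and the plain counters compute one of its factors weakly.

\begin{lemma}\label{lem:nonaffine}
If some $f\in\Maps$ is not affine, then some $\Maps$-VASS is a multiplier.
\end{lemma}
\begin{proof}
Some component $j$ of $f$ has degree at least $2$. Its coefficients are non-negative, so its value at $(n,\ldots,n)$ is $q+nR(n)$ for some $q\in\setN$ and some non-constant $R\in\setN[X]$.

A first loop puts the same number $C$ in $\ct c$, in an auxiliary counter, and in every special counter. We apply $f$, subtract $q$ from $\vec x(j)$, and execute $\Loop{-\vec x(j),+\ct z}$. We then compute $R(C)$ weakly into $\ct b$ from the auxiliary counter. Finally we discard all counters except $\ct b,\ct c,\ct z$ and $\vec x(j)$. Every output satisfies $Z=C\,R(C)$ and $B\leq R(C)$, and $B=R(C)$ is possible for every $C$.
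\end{proof}

\begin{lemma}\label{lem:infinite}
If $\Mats$ generates an infinite monoid, then some $\Mats$-VASS is a multiplier.
\end{lemma}
\begin{proof}
By \cref{thm:finite}, there are $A\in S$ and indices $i,j$, possibly equal, such that $A(j,j)\geq1$ and $A^n(j,i)\geq n$ for all $n$. We use two blocks $\vec u,\vec u'$ of $k$ plain counters.
\begin{enumerate}
\item Increment $\vec u(i)$ once, and execute $\Loop{+\vec x(i),+\ct c}$.
\item Perform any number $n$ of rounds. A round first applies $A$ to $\vec x$ through a fixed word over $\Mats$. It then exchanges any number of tokens of $\vec u$, a token of $\vec u(\ell)$ being exchanged for the vector $A\vec e_\ell$ in $\vec u'$. It finally moves any number of tokens from $\vec u'$ to the corresponding counters of $\vec u$.
\item Execute $\Loop{-\vec x(j),+\ct z}$ and $\Loop{-\vec u(j),+\ct b}$. Discard all counters except $\ct b,\ct c,\ct z$ and $\vec x(j)$.
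\end{enumerate}
Every output satisfies $Z=C\,A^n(j,i)$. If all exchanges and moves are complete, then $B=A^n(j,i)$. Let us prove that $B\leq A^n(j,i)$ always holds.

Let $\phi_m(\vec v)$ be the $j$th entry of $A^m\vec v$. As $A(j,j)\geq1$, we have $\phi_m(\vec v)\leq\phi_{m+1}(\vec v)$ for every $\vec v\geq\vec0$. Consider a round that starts when $m\geq1$ rounds remain. Its exchanges preserve $\phi_m(\vec u)+\phi_{m-1}(\vec u')$, and its moves preserve $\vec u+\vec u'$. Hence the value of $\phi_{m-1}(\vec u+\vec u')$ after the round is at most the value of $\phi_m(\vec u+\vec u')$ before it. After $n$ rounds we get $\vec u(j)\leq\phi_n(\vec e_i)=A^n(j,i)$.
\end{proof}

\subsection{Finite Monoids}
We now assume that $S$ is finite and that some non-empty word, of length $n$, has no dominated position. We build a relay in which $B$ tokens are handed over once at each of $C$ stages. Counting the handovers gives the product $BC$. The difficulty is that a token that misses a handover may be duplicated, and its copies may be used at later stages. We have to show that such errors cannot cancel out.

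\medskip

Repeat the word periodically to obtain a sequence $M_0,M_1,\ldots$, and let $L\coloneqq n\cdot|S|!$. For $s\leq t$, define
\[
P[s,t]\coloneqq M_{t-1}\cdots M_s,\qquad
E[t]\coloneqq P[t,t+L],\qquad
N[s,t]\coloneqq P[s,t]\,(I-E[s]).
\]
The matrix $E[t]$ is the idempotent power of $P[t,t+n]$. By periodicity,
\[
P[s,t]\,E[s]=P[s,t+L]=E[t]\,P[s,t].
\]
As no position is dominated, $N[t,t+1]=M_t-M_tE[t]$ has a positive entry for every $t$. On the other hand $N[s,t]=0$ for $t\geq s+L$, because $P[s,t]=P[s+L,t]\,E[s]$ in that case.

We can therefore let $\tau_0\coloneqq0$, and let $\tau_{a+1}$ be the \emph{largest} $t>\tau_a$ such that $N[\tau_a,t]$ has a positive entry. The indices $a\in\setN$ are called \emph{stages}. We abbreviate
\[
P_{a,b}\coloneqq P[\tau_a,\tau_b],\qquad E_a\coloneqq E[\tau_a],\qquad N_{a,b}\coloneqq N[\tau_a,\tau_b].
\]
For all $a\leq b\leq c$, we then have
\begin{gather}
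N_{a,b}=(I-E_b)P_{a,b},\qquad N_{a,c}=N_{b,c}P_{a,b}=N_{b,c}N_{a,b},\label{eq:compose}\\
N_{a,a+1}\text{ has a positive entry},\qquad N_{a,b}\leq0\ \text{ if }b\geq a+2.\label{eq:maximal}
\end{gather}

At stage $a$, a special counter $i$ is \emph{young} if row $i$ of $E_a$ is zero, \emph{mortal} if column $i$ of $E_a$ is zero, and \emph{permanent} if $E_a(i,i)\geq1$. By \cref{lem:idempotent}, every counter is of at least one of these kinds. The stage $a$ itself is called \emph{mortal} if $P_{a,a+1}\vec e_i\neq\vec0$ for some counter $i$ that is mortal at stage $a$.

\begin{lemma}\label{lem:kinds}
The following properties hold for all stages $a<b$.
\begin{itemize}
\item[(i)] If $i$ is mortal at stage $a$, then $N_{a,b}\vec e_i=P_{a,b}\vec e_i\geq\vec0$.
\item[(ii)] If $i$ is permanent at stage $a$, then $N_{a,b}\vec e_i\leq\vec0$.
\item[(iii)] If stage $a$ is not mortal and $i$ is not young at stage $a$, then $N_{a,a+1}\vec e_i=\vec0$.
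\item[(iv)] If $j$ is young at stage $b$, then $N_{a,b}$ and $P_{a,b}$ have the same row $j$. This row is zero if $b\geq a+2$.
\end{itemize}
\end{lemma}
\begin{proof}
Item (i) is immediate. If $i$ is permanent, then $\vec q\coloneqq E_a\vec e_i-\vec e_i$ is non-negative and $N_{a,b}\vec e_i=-P_{a,b}\vec q$. This gives (ii). Moreover $E_a\vec q=\vec0$, so $\vec q$ is supported by mortal counters. If stage $a$ is not mortal, we deduce that $P_{a,a+1}\vec q=\vec0$. This proves (iii) for permanent counters, and for mortal counters it follows from (i). The first part of (iv) comes from \eqref{eq:compose}. For $b\geq a+2$ the row is then both non-negative and, by \eqref{eq:maximal}, non-positive.
\end{proof}

At stage $a$, the tokens of the relay will be placed in a counter $i_a$. Another counter $j_a$ will limit how many of them can be collected afterwards. It has to differ from the counter $i_{a+1}$ that receives them next.

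Call a counter $i$ \emph{admissible} at stage $a$ if $N_{a,a+1}\vec e_i$ has a positive entry and, in case stage $a$ is mortal, $i$ is mortal at stage $a$. Admissible counters exist, by \eqref{eq:maximal} and \cref{lem:kinds}(i). Notice that an admissible counter is mortal if, and only if, its stage is mortal.

\begin{lemma}\label{lem:choice}
Let $i_a$ be admissible at stage $a$, and let $\vec d_a\coloneqq N_{a,a+1}\vec e_{i_a}$. There are counters $i_{a+1}\neq j_a$ such that $i_{a+1}$ is admissible at stage $a+1$ and $\vec d_a(j_a)>0$.
\end{lemma}
\begin{proof}
Take $i$ admissible at stage $a+1$, and $j$ such that $N_{a+1,a+2}(j,i)>0$. If $\vec d_a$ has a positive entry at a counter other than $i$, we are done with $i_{a+1}=i$.

Otherwise $\vec d_a(i)$ is the only positive entry of $\vec d_a$. By \eqref{eq:compose} and \eqref{eq:maximal}, we have $N_{a+1,a+2}\vec d_a\leq\vec0$. Row $j$ of this inequality provides a counter $\ell\neq i$ with $\vec d_a(\ell)<0$ and $N_{a+1,a+2}(j,\ell)>0$. At stage $a+1$, the counter $\ell$ is not young, by \cref{lem:kinds}(iv), and it is not permanent, by \cref{lem:kinds}(ii). So it is mortal, and hence admissible. We take $i_{a+1}=\ell$ and $j_a=i$.
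\end{proof}

Starting from any admissible $i_0$, we obtain sequences $(i_a)$, $(j_a)$ and $(\vec d_a)$. We make the choices of \cref{lem:choice} depend only on the pair $(\tau_a\bmod n,\,i_a)$. This pair then determines the next one, as well as $\tau_{a+1}-\tau_a$, so a finite control can follow the stages.

In the next lemma, $r_a$ should be read as the number of tokens placed at stage $a$ minus the number collected, and $\vec y_b$ as the accumulated effect of these errors.

\begin{lemma}\label{lem:relay}
Let $C\geq1$ and $r_0,\ldots,r_{C-1}\in\setZ$, and define $\vec y_b\coloneqq\sum_{a<b}r_aP_{a,b}\vec e_{i_a}$ for $0\leq b\leq C$. Assume that:
\begin{itemize}
\item $\vec y_b(\ell)\geq0$ for all $b\leq C$ and all $\ell\neq i_b$;
\item $\vec y_C=\vec0$ and $r_0+\cdots+r_{C-1}=0$.
\end{itemize}
Then $r_a=0$ for every $a$.
\end{lemma}
\begin{proof}
Let $\vec g_b\coloneqq E_b\vec y_b$. For every $b<C$, we have
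\begin{align}
\vec g_{b+1}&=P_{b,b+1}\,(\vec g_b+r_bE_b\vec e_{i_b}),\label{eq:steady}\\
\vec y_{b+1}&=\vec g_{b+1}+r_b\vec d_b+\sum_{a<b}r_aN_{a,b+1}\vec e_{i_a}.\label{eq:split}
\end{align}
We treat the non-mortal stages first.

\begin{claim}\label{cl:earlier}
If $a<b<C$ and stage $b$ is not mortal, then $r_aN_{a,b+1}\vec e_{i_a}\leq\vec0$.
\end{claim}
\begin{claimproof}
Let $\vec w\coloneqq P_{a,b}\vec e_{i_a}\geq\vec0$. By \eqref{eq:compose} and \eqref{eq:maximal}, we have $N_{a,b+1}\vec e_{i_a}=N_{b,b+1}\vec w\leq\vec0$. This settles the case $r_a\geq0$. Assume that $r_a<0$.

Let $\ell$ be a counter that is young at stage $b$ and satisfies $\vec w(\ell)>0$. By \cref{lem:kinds}(iv), we must have $a=b-1$, and moreover $\vec y_b(\ell)=r_a\vec w(\ell)<0$. The first assumption of the lemma forces $\ell=i_b$. By \cref{lem:kinds}(iii), the counters that are not young contribute nothing to $N_{b,b+1}\vec w$. So this vector is a non-negative multiple of $\vec d_b$. As it is non-positive and $\vec d_b(j_b)>0$, it is zero.
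\end{claimproof}

\begin{claim}\label{cl:permanent}
Let $b\leq C$. If $r_a\neq0$ for some non-mortal stage $a<b$, then $\vec g_b$ has a positive entry. Otherwise $\vec g_b=\vec0$.
\end{claim}
\begin{claimproof}
We start with an observation. Since $\tau_{b+1}<\tau_b+L$, we can write $E_b=QP_{b,b+1}$ with $Q\geq0$. Hence, if a vector $\vec g$ satisfies $E_b\vec g=\vec g$ and has a positive entry, then $P_{b,b+1}\vec g$ has a positive entry too.

We argue by induction on $b$, the case $b=0$ being trivial. If stage $b$ is mortal or $r_b=0$, then $r_bE_b\vec e_{i_b}=\vec0$. The claim for $b+1$ then follows from \eqref{eq:steady} and the observation.

Assume that stage $b$ is not mortal and $r_b>0$. The vector $r_bE_b\vec e_{i_b}$ is non-negative and non-zero, and $\vec g_b$ is zero or has a positive entry. So their sum has a positive entry. This sum is fixed by $E_b$, and we conclude again from \eqref{eq:steady} and the observation.

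Assume finally that stage $b$ is not mortal and $r_b<0$. Since $j_b\neq i_{b+1}$, equation~\eqref{eq:split} and \cref{cl:earlier} give
\[
0\leq\vec y_{b+1}(j_b)\leq\vec g_{b+1}(j_b)+r_b\vec d_b(j_b).
\]
The last term is negative, so $\vec g_{b+1}(j_b)>0$.
\end{claimproof}

Since $\vec g_C=E_C\vec y_C=\vec0$, \cref{cl:permanent} shows that $r_a=0$ at every non-mortal stage, and that $\vec g_b=\vec0$ for all $b$. If $a<b$ and stage $a$ is mortal, then $N_{a,b+1}\vec e_{i_a}$ is non-negative by \cref{lem:kinds}(i) and non-positive by \eqref{eq:maximal}. So \eqref{eq:split} reduces to $\vec y_{b+1}=r_b\vec d_b$. Its entry $j_b$ shows that $r_b\geq0$ for every $b$. These numbers have sum zero, so they are all zero.
\end{proof}

\begin{corollary}\label{cor:wild}
If $\Mats$ generates a finite monoid and is not tame, then some $\Mats$-VASS is a multiplier.
\end{corollary}
\begin{proof}
Let $\vec v_a\coloneqq P_{a,a+1}\vec e_{i_a}$. We use one further plain counter $\ct s$. The system starts with $\Loop{+\vec x(i_0),+\ct b,+\ct s}$, which it iterates $B$ times. It then performs the stages $a=0,\ldots,C-1$, and it chooses non-deterministically which stage is the last.

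At stage $a$, it increments $\ct c$, applies $M_{\tau_a},\ldots,M_{\tau_{a+1}-1}$ in this order, and iterates one loop some number $m_a$ of times. If $a<C-1$, this loop adds $\vec e_{i_{a+1}}-\vec v_a$ to $\vec x$ and increments $\ct z$. If $a=C-1$, it adds $-\vec v_a$ to $\vec x$, increments $\ct z$ and decrements $\ct s$.

Consider a run that produces an output. Let $m_{-1}\coloneqq B$ and $r_a\coloneqq m_{a-1}-m_a$, and define $\vec y_b$ as in \cref{lem:relay}. By induction, the special counters hold $\vec y_b+m_{b-1}\vec e_{i_b}$ at the start of stage $b<C$, and they hold $\vec y_C$ at the end. So $\vec y_b(\ell)\geq0$ for $\ell\neq i_b$, and $\vec y_C=\vec0$. As $\ct s$ ends at zero, we also have $\sum_ar_a=B-m_{C-1}=0$. \Cref{lem:relay} yields $m_a=B$ for all $a$, and hence $Z=BC$.

Conversely, for all $B\geq0$ and $C\geq1$, taking $m_a=B$ at every stage gives a run with output $(B,C,BC)$.
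\end{proof}

Together with \cref{rem:linear}, \cref{lem:nonaffine,lem:infinite,cor:wild} provide a multiplier whenever $\Maps$ does not satisfy the first item of \cref{thm:main}. By \cref{lem:multiplier}, this completes the proof of the theorem.

\section{Conclusion}\label{sec:conclusion}
We have determined which finite sets of polynomial operations with non-negative integer coefficients can be added to VAS, on a fixed group of counters, without losing the decidability of reachability. Every such extension either reduces to nested zero tests or admits a multiplier, and one can decide which of the two holds. In particular, none of these extensions is decidable with a complexity above Ackermann.

Our proofs use non-negativity throughout, so they do not cover matrices with negative entries. Such matrices can act as guards: for instance, the map $x\mapsto-x$ on a counter that must stay non-negative is a zero test. We leave their classification open.

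\end{document}
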